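\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Dir}{\mathrm{Dir}}
\numberwithin{equation}{section}

\title{Symmetry and hot spots of fractional Fiedler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a particle that moves in a domain $\Omega\subset\R^N$ by $2s$-stable jumps and is sent straight back whenever it jumps out. Its generator is the fractional Laplacian with the \textit{nonlocal Neumann condition} of \cite{DRV}. When $\Omega$ is a ball, one expects every first nontrivial eigenfunction to be antisymmetric. Bobkov and Parini \cite{BP} proved this for $s$ close to $1$ and asked whether it is true for all $s$. We show that (i) it is true for every $s\in(0,1)$ and $N\geq2$, and the next eigenspace consists of harmonics of degree two, and (ii) the hot spots property holds for the regional fractional Laplacian on a ball, but fails for the nonlocal Neumann condition on every bounded Lipschitz domain. Result (i) extends to a nonparametric family of kernels, to the regional problem, and to the Dirichlet problem on all annuli. The method comes from the analysis of spectral seriation in \cite{NS}.
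\end{abstract}

\section{Introduction}

This paper concerns the slowest modes of the fractional Laplacian under the Neumann condition introduced by Dipierro, Ros-Oton and Valdinoci \cite{DRV}. Fix $N\geq2$, $s\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\R^N$. The eigenvalue problem is
\begin{equation}\label{EqNeumann}
(-\Delta)^su=\lambda u\ \text{ in }\Omega,\qquad
\int_\Omega\frac{u(z)-u(y)}{|z-y|^{N+2s}}\,dy=0\ \text{ for }z\notin\overline\Omega .
\end{equation}
It describes a jumping particle which, on landing at a point $z$ outside $\Omega$, returns at once to a point $y\in\Omega$ drawn with density proportional to $|z-y|^{-N-2s}$. Constants have eigenvalue $0$. Borrowing the language of graphs, we call the second-smallest eigenvalue the \textit{Fiedler value} and its eigenfunctions \textit{Fiedler functions}. They govern the approach to equilibrium.

For the classical Neumann Laplacian on the unit ball $B$, the Fiedler functions are $f(|x|)\,e\cdot x/|x|$ with $e\in\R^N$ and $f$ increasing. Thus they are \textit{antisymmetric} about a hyperplane, and they have the \textit{hot spots property}: their extrema lie on the boundary. Both facts can be read off from Bessel functions. No such formulas are available for \eqref{EqNeumann}. Bobkov and Parini \cite{BP} proved antisymmetry for $s$ near $1$ by passing to the local limit, and left the full range $s\in(0,1)$ as an open problem. The difficulty is to exclude radial Fiedler functions.

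We approach this question through \textit{seriation}, the problem of recovering a hidden order from similarities. There one studies the Laplacian
\begin{equation}\label{EqGraphon}
(\LL u)(x)=\int w(x,y)\,(u(x)-u(y))\,dy
\end{equation}
of a symmetric kernel $w$ on an interval. The kernel is \textit{Robinsonian} if $w(x,y)$ does not increase as $y$ moves away from $x$. Natik and Smith \cite{NS} showed, under regularity conditions, that the Fiedler function of such a kernel is unique up to scale and monotone. Their idea is to differentiate. This removes the constants, and turns the Fiedler value into the \textit{lowest} eigenvalue of a new operator to which Perron--Frobenius theory applies. Problem \eqref{EqNeumann} also has the form \eqref{EqGraphon}, and we will see that the same plan works once the right derivative is chosen.

\begin{remark}[Three Boundary Conditions]
A jump out of $\Omega$ can be treated in two other standard ways. It can be suppressed, which gives the \textit{regional} problem (the reflected stable process of \cite{BBC}). It can also kill the particle, which gives the \textit{Dirichlet} problem. We reserve the word \textit{Neumann} for \eqref{EqNeumann}. All three are defined in Section \ref{SecNotation}.
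\end{remark}

Write $\Y_\ell$ for the space of real spherical harmonics of degree $\ell$ on $S=S^{N-1}$.

\begin{defn}[Pure Eigenspaces]
An eigenspace is \textit{pure of degree $\ell$} if it equals $\{f(|x|)Y(x/|x|):Y\in\Y_\ell\}$ for a single function $f$ that is positive almost everywhere. We call $f$ its \textit{profile}.
\end{defn}

For the fractional Laplacian our results read as follows. The deduction from Theorems \ref{ThmSymmetry}--\ref{ThmCold} is in Section \ref{SecAppl}.

\begin{thm}\label{ThmSimple}
Let $N\geq2$ and $s\in(0,1)$.
\begin{enumerate}
\item For the Neumann and regional problems on a ball, the eigenspaces of the three smallest distinct eigenvalues are pure of degrees $0$, $1$ and $2$, in this order. The same holds for the Dirichlet problem on a ball and on every concentric annulus.
\item For the regional problem on a ball, the profile of the Fiedler eigenspace is strictly increasing. Hence no Fiedler function has an interior local extremum.
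\item For the Neumann problem on any bounded Lipschitz domain, every nonconstant eigenfunction $u$ satisfies $\min_{\overline\Omega}u<u(x)<\max_{\overline\Omega}u$ for all $x\in\partial\Omega$.
\end{enumerate}
\end{thm}

By part 1, the Fiedler value of \eqref{EqNeumann} on a ball has multiplicity exactly $N$ and every Fiedler function is antisymmetric. This answers the question of \cite{BP}. Parts 2 and 3 show that the two usual nonlocal versions of an insulated ball behave in opposite ways with respect to hot spots.

\subsection{Previous Work and Main Contributions}

Our main contribution is a comparison between radial functions and harmonics of degree \textit{two}. It holds at the level of quadratic forms and needs no information about eigenfunctions. We first describe where the tools come from, and then the results that we improve.

\subsubsection{Previous Work: Similar Proofs, Different Questions}

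The argument of \cite{NS} is a continuous version of the one given for matrices by Atkins, Boman and Hendrickson \cite{ABH}, and it is related to the theory of monotone Markov chains \cite{KK}. We depart from it in two places:
\begin{enumerate}
\item \textbf{Choice of derivative:} The kernel $w$ belonging to \eqref{EqNeumann} blows up at the boundary \cite{Ab,AFR}, so its radial part is not Robinsonian. We therefore differentiate the \textit{mean of $u$ over a centered ball of radius $r$} in place of $u$ itself. This still removes constants. The resulting problem dominates the degree-two part of the original one, where a Perron--Frobenius argument is available.
\item \textbf{Singular kernels and potentials:} For part 2 of Theorem \ref{ThmSimple}, we show that the degree-one part of the regional operator is a Robinsonian Laplacian plus a decreasing potential. We then extend the cone argument of \cite{NS} to such operators, with unbounded coefficients.
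\end{enumerate}

The derivative in the first item is the identity minus a Hardy averaging operator. That this is an isometry is classical \cite{BHS}, and its link with the Beurling--Ahlfors transform of radial functions is also known \cite{BJ}. We use it together with the fact that it moves $L^2$ mass outward. Comparing spherical harmonics of different degrees by positivity, as in Section \ref{SecPF}, is a standard technique; see e.g.\ \cite{Len}.

\subsubsection{Previous Work: Similar Questions}

The closest work is \cite{BP}. Besides the result for $s$ near $1$, it proves for all $s$ that the Fiedler eigenspace of \eqref{EqNeumann} on a ball is either entirely radial, or spanned by $N$ antisymmetric functions and possibly some radial ones.

For the Dirichlet problem on a ball, antisymmetry of second eigenfunctions was conjectured by Ba\~nuelos and Kulczycki. After partial results, including \cite{DKK}, it was proved by Fall, Feulefack, Temgoua and Weth \cite{FFTW}, and again by polarization in \cite{BBDG}. We claim no novelty for that case. Djitte and Jarohs \cite{DJ} treated sufficiently thin annuli. We do not know of an earlier result covering all annuli.

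The classical hot spots conjecture is discussed in \cite{BB}. It fails for some planar domains with holes \cite{BW}, and a recent preprint \cite{OAI} proves it for smooth simply connected ones. For \eqref{EqNeumann}, continuity up to the boundary was proved in \cite{AFR}, and we rely on that result. Solutions on a half-line that oscillate near the endpoint were found in \cite{DRVW}, which is in keeping with part 3 of Theorem \ref{ThmSimple}.

\subsubsection{Previous Work: Summary and Further Reading}

The main differences are:
\begin{enumerate}
\item Unlike \cite{BP}, we cover every $s$, and we identify one further eigenspace.
\item Our symmetry proof uses no scale invariance and no boundary regularity, so it covers general decreasing kernels and all three boundary conditions.
\item We decide the hot spots question for the regional problem on balls, and for \eqref{EqNeumann} on all Lipschitz domains.
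\end{enumerate}
Other recent work on fractional eigenproblems includes the superharmonicity of Dirichlet ground states \cite{DFGP} and the failure of the Szeg\H{o}--Weinberger inequality \cite{BP2}.

\subsection{Paper Guide}

Section \ref{SecNotation} fixes notation and states the general theorems. Section \ref{SecPF} compares the lowest eigenvalues of different degrees. Section \ref{SecDeriv} introduces the derivative and proves Theorem \ref{ThmSymmetry}. Section \ref{SecHot} proves Theorems \ref{ThmHot} and \ref{ThmCold}. Section \ref{SecAppl} verifies our assumptions for the fractional Laplacian, and Section \ref{SecDisc} discusses sharpness.

\section{Notation and Main Results}\label{SecNotation}

\subsection{Notation for Kernels and Energies}

All functions are real, $N\geq2$, and $k$ is a jump kernel satisfying the following standing condition.

\begin{assumption}[Decreasing kernel]\label{A1}
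We have $k(x)=K(|x|^2)$ with $K\in\mathcal C^\infty(0,\infty)$, $K>0$ and $K'<0$. Moreover $\int\min(1,|x|^2)k(x)\,dx<\infty$, and $k(x)\geq c|x|^{-N-\sigma}$ for $|x|\leq1$ and some $c,\sigma>0$.
\end{assumption}

The \textit{stable kernel} $k(x)=c_{N,s}|x|^{-N-2s}$ corresponds to $(-\Delta)^s$. We extend $u\in L^2(\Omega)$ by zero when forming convolutions, and we set
\[
d(x)=\int_\Omega k(x-y)\,dy,\qquad \kappa(x)=\int_{\Omega^c}k(x-y)\,dy .
\]
The three energies, with values in $[0,\infty]$, are
\begin{align*}
\E_\Reg(u)&=\frac12\int_\Omega\int_\Omega(u(x)-u(y))^2k(x-y)\,dx\,dy,\\
\E_\Dir(u)&=\E_\Reg(u)+\int_\Omega\kappa u^2,\\
\E_\Neu(u)&=\E_\Reg(u)+\int_{\Omega^c}\Big(\min_{b\in\R}\int_\Omega(u(y)-b)^2k(z-y)\,dy\Big)dz .
\end{align*}
The minimum is attained at $b=\bar u(z):=(k*u)(z)/d(z)$, which is the exterior value prescribed by \eqref{EqNeumann}. So $\E_\Neu$ is the energy of \cite{DRV,BP} with the exterior values eliminated. Writing the minimum as a variance gives, as in \cite{Ab},
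\begin{equation}\label{EqW}
\begin{aligned}
\E_\Neu(u)&=\frac12\int_\Omega\int_\Omega(u(x)-u(y))^2w(x,y)\,dx\,dy,\\
w(x,y)&=k(x-y)+\int_{\Omega^c}\frac{k(x-z)k(z-y)}{d(z)}\,dz .
\end{aligned}
\end{equation}
In the other two cases we put $w(x,y)=k(x-y)$.

\subsection{Review of Relevant Facts from Analysis}\label{SecFacts}

Let $dm=r^{N-1}dr$. We abbreviate $f(|x|)Y(x/|x|)$ to $fY$, and always take $\|Y\|_{L^2(S)}=1$. We use the following known results.

\medskip\noindent\textbf{Funk--Hecke formula \cite{AH}.} Let $P_{\ell,N}$ be the Gegenbauer polynomial of degree $\ell$ for $S^{N-1}$, normalized by $P_{\ell,N}(1)=1$. It satisfies $|P_{\ell,N}|\leq1$ on $[-1,1]$. If $h(x)=H(|x|^2)$ is continuous away from $0$, $Y\in\Y_\ell$ and $r\neq t$, then $\int_Sh(r\theta-t\theta')Y(\theta')\,d\theta'=j_\ell[h](r,t)\,Y(\theta)$, where
\begin{equation}\label{EqFH}
j_\ell[h](r,t)=|S^{N-2}|\int_{-1}^1H(r^2+t^2-2rt\tau)\,P_{\ell,N}(\tau)\,(1-\tau^2)^{\frac{N-3}2}d\tau .
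\end{equation}
We write $j_\ell=j_\ell[k]$.

\medskip\noindent\textbf{Hecke--Bochner formula \cite{SW}.} For $Y\in\Y_\ell$, the unitary Fourier transform of $fY$ is $i^{-\ell}(\HH_\ell f)Y$. Here $\HH_\ell$ is the unitary operator on $L^2((0,\infty),m)$ given by
\[
(\HH_\ell f)(\rho)=\rho^{1-N/2}\int_0^\infty f(r)J_\nu(r\rho)\,r^{N/2}dr,\qquad \nu=\ell+\tfrac N2-1 .
\]

\noindent\textbf{Monotone convergence of forms \cite{Simon}.} If closed nonnegative quadratic forms increase pointwise to a form that is finite on a dense set, then the limit is closed and the associated semigroups converge strongly.

\medskip\noindent\textbf{Boundary continuity \cite[Theorem 1.1]{AFR}.} Consider the stable kernel on a bounded Lipschitz domain. A weak solution of $(-\Delta)^su=g$ with the Neumann condition is continuous on $\overline\Omega$ whenever $g\in L^p(\Omega)$ with $p>\max(2,N/2s)$. The eigenfunctions of \eqref{EqNeumann} are bounded \cite[Proposition 3.4]{MPL}, and hence continuous on $\overline\Omega$.

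\subsection{Spectral Theory of the Nonlocal Laplacians}

Let $\E$ be one of the three energies. It is finite on $\mathcal C_c^\infty(\Omega)$ and closed by Fatou's lemma, so it defines a nonnegative self-adjoint operator $\LL$ on $L^2(\Omega)$. Its form domain embeds in $H^{\sigma/2}(\Omega)$, and therefore compactly in $L^2(\Omega)$. Thus $\LL$ has discrete spectrum.

By a \textit{radial problem} we mean any of the three problems on $B$, or the Dirichlet problem on an annulus $\{a<|x|<1\}$ with $0<a<1$. Put $I=(a,1)$, with $a=0$ for the ball. The kernel $w$ acts on $\Y_\ell$ by a multiplier $w_\ell(r,t)$. This equals $j_\ell$ in the regional and Dirichlet cases, and by \eqref{EqW} it equals
\begin{equation}\label{EqWl}
w_\ell(r,t)=j_\ell(r,t)+\int_1^\infty\frac{j_\ell(r,z)\,j_\ell(z,t)}{d(z)}\,dm(z)
\end{equation}
in the Neumann case. The integral converges absolutely for almost all $(r,t)$, since the last term of \eqref{EqW} integrates in $y$ to $\kappa(x)<\infty$. For $Y\in\Y_\ell$ we obtain
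\begin{equation}\label{EqSector}
e_\ell(f):=\E(fY)=\frac12\iint_{I^2}\Big[w_0(r,t)\big(f(r)^2+f(t)^2\big)-2w_\ell(r,t)f(r)f(t)\Big]dm\,dm,
\end{equation}
with the extra term $\int_I\kappa f^2dm$ in the Dirichlet case. The integrand is nonnegative.

Denote by $\lambda_{\ell,1}\leq\lambda_{\ell,2}\leq\cdots$ the eigenvalues of $e_\ell$ on $L^2(I,m)$, with multiplicity. Since $\LL$ commutes with $O(N)$, these numbers make up its spectrum. Its eigenspaces are spanned by the products $fY$ in which $Y\in\Y_\ell$ and $f$ is an eigenfunction of $e_\ell$.

\subsection{Statement of Main Results}

The statement about the third eigenspace needs one more condition.

\begin{assumption}[Convex kernel]\label{A2}
$K''>0$.
\end{assumption}

\begin{thm}\label{ThmSymmetry}
Consider a radial problem under Assumption \ref{A1}. Then
\begin{equation}\label{IneqInterlace}
\lambda_{\ell+2,i}\leq\lambda_{\ell,i+1}\qquad\text{for all }\ell\geq0,\ i\geq1 .
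\end{equation}
The lowest eigenspace is pure of degree $0$, and the Fiedler eigenspace is pure of degree $1$. If Assumption \ref{A2} also holds, the next eigenspace is pure of degree $2$.
\end{thm}

To obtain monotonicity of the profile we assume more.

\begin{assumption}[Subharmonic kernel]\label{A3}
On $\R^N\setminus\{0\}$ we have $\Delta k\geq0$, and both $\Delta k$ and $|x|^Nk(x)$ are nonincreasing functions of $|x|$.
\end{assumption}

\begin{thm}\label{ThmHot}
Under Assumptions \ref{A1} and \ref{A3}, the Fiedler eigenspace of the regional problem on $B$ has a strictly increasing profile.
\end{thm}

The last result requires no symmetry.

\begin{thm}\label{ThmCold}
Let $k$ be the stable kernel and let $\Omega$ be a bounded Lipschitz domain. A nonconstant Neumann eigenfunction attains neither its maximum nor its minimum over $\overline\Omega$ at a point of $\partial\Omega$.
\end{thm}

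\section{Properties of the lowest eigenvalue of each degree}\label{SecPF}

In this section and the next we fix a radial problem. We begin by ordering the multipliers.

\begin{lemma}\label{LemMult}
Let $r\neq t$ be positive. For $\ell_0\in\{0,1\}$ we have
\begin{equation}\label{IneqMult}
j_{\ell_0}(r,t)>|j_\ell(r,t)|\qquad\text{for all }\ell>\ell_0 .
\end{equation}
Under Assumption \ref{A2} this also holds for $\ell_0=2$. Furthermore, $j_1[h]\geq0$ for every radially nonincreasing $h$ that is smooth away from $0$.
\end{lemma}

\begin{proof}
A normalized Gegenbauer polynomial equals $1$ if its degree is $0$. Otherwise its modulus is below $1$ at all but finitely many points of $[-1,1]$. So the case $\ell_0=0$ follows from \eqref{EqFH}. For $\ell\geq1$, Rodrigues' formula gives
\[
\frac{d}{d\tau}\Big[(1-\tau^2)^{\frac{N-1}2}P_{\ell-1,N+2}\Big]=-(N-1)(1-\tau^2)^{\frac{N-3}2}P_{\ell,N}.
\]
Integrate \eqref{EqFH} by parts once for $\ell\geq1$, and twice for $\ell\geq2$:
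\begin{align*}
j_\ell[h]&=\frac{2rt\,|S^{N-2}|}{N-1}\int_{-1}^1(-H')\,P_{\ell-1,N+2}\,(1-\tau^2)^{\frac{N-1}2}d\tau\\
&=\frac{(2rt)^2|S^{N-2}|}{N^2-1}\int_{-1}^1H''\,P_{\ell-2,N+4}\,(1-\tau^2)^{\frac{N+1}2}d\tau .
\end{align*}
Here $H'$ and $H''$ are evaluated at $r^2+t^2-2rt\tau$. The first line gives the case $\ell_0=1$ and the last claim. The second line gives the case $\ell_0=2$.
\end{proof}

\begin{lemma}\label{LemPF}
Suppose that \eqref{IneqMult} holds for $\ell_0$. Then $\lambda_{\ell_0,1}<\lambda_{\ell,1}$ for all $\ell>\ell_0$. Moreover $\lambda_{\ell_0,1}<\lambda_{\ell_0,2}$, and the first eigenfunction of $e_{\ell_0}$ can be chosen positive almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{EqWl} and \eqref{IneqMult}, $w_{\ell_0}>|w_\ell|$ almost everywhere when $\ell>\ell_0$. For $\ell\geq\ell_0$, Equation \eqref{EqSector} gives
\begin{equation}\label{EqAbs}
e_\ell(f)=e_{\ell_0}(|f|)+\iint_{I^2}\Big[w_{\ell_0}\,|f(r)f(t)|-w_\ell\,f(r)f(t)\Big]dm\,dm .
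\end{equation}
If $\ell>\ell_0$ and $f\neq0$, the last integral is positive. Taking $f$ to be a first eigenfunction of $e_\ell$ proves the first claim.

Now let $Q(g)=e_{\ell_0}(g)-\lambda_{\ell_0,1}\|g\|^2\geq0$. Equation \eqref{EqAbs} with $\ell=\ell_0$ shows that
\begin{equation}\label{IneqCross}
4\iint_{I^2}w_{\ell_0}(r,t)\,g_-(r)\,g_+(t)\,dm\,dm\leq Q(g).
\end{equation}
So every first eigenfunction has one sign. A two-dimensional eigenspace would contain a nonzero function with integral zero, and therefore $\lambda_{\ell_0,1}<\lambda_{\ell_0,2}$.

Finally, let $f\geq0$ be a first eigenfunction and let $0\leq\eta\in\mathcal C_c^\infty(I)$. Then $Q(f-\varepsilon\eta)=\varepsilon^2Q(\eta)$. Apply \eqref{IneqCross} to $g=f-\varepsilon\eta$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This yields
\[
\iint_{I^2}w_{\ell_0}(r,t)\,\eta(r)\mathbf 1_{\{f(r)=0\}}\,f(t)\,dm\,dm=0 .
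\]
Since $\eta$ is arbitrary, $\{f=0\}$ is a null set.
\end{proof}

Lemma \ref{LemPF} does not compare $\lambda_{0,2}$ with $\lambda_{1,1}$. That comparison is the question of \cite{BP}, and we turn to it next.

\section{Symmetry of the Fiedler functions}\label{SecDeriv}

\subsection{The derivative of the running mean}

Fix $\ell\geq0$ and put $n=N+2\ell$. For $f\in L^2((0,\infty),m)$ define
\begin{equation}\label{EqD}
\begin{gathered}
F(r)=\int_0^rf(t)\,t^\ell\,dm(t),\qquad \Phi_f(r)=n\,r^{-n}F(r)^2,\\
(\DD f)(r)=r^{\ell+1}\frac{d}{dr}\big(r^{-n}F(r)\big)=f(r)-n\,r^{-\ell-N}F(r).
\end{gathered}
\end{equation}
When $\ell=0$, the function $Nr^{-N}F$ is the mean of $f$ over the ball of radius $r$, and $\DD f$ is $r/N$ times its derivative.

\begin{lemma}\label{LemOut}
The map $\DD$ is an isometry of $L^2((0,\infty),m)$. If $\omega:(0,\infty)\to[0,\infty)$ is nondecreasing, then
\begin{equation}\label{EqOut}
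\int\omega\,(\DD f)^2dm=\int\omega f^2dm+\int\Phi_f\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square gives $\big(f^2-(\DD f)^2\big)r^{N-1}=\Phi_f'$ almost everywhere. By Cauchy--Schwarz, $\Phi_f(r)\leq\int_0^rf^2dm$, so $\Phi_f(0+)=0$. Hence
\[
\int_0^r(\DD f)^2dm=\int_0^rf^2dm-\Phi_f(r).
\]
In particular $\DD$ is bounded. If $f$ has compact support, then $\Phi_f(r)\to0$ as $r\to\infty$, so $\DD$ is an isometry by density. Subtracting the last display from $\|\DD f\|^2=\|f\|^2$ gives
\[
\int_r^\infty(\DD f)^2dm=\int_r^\infty f^2dm+\Phi_f(r).
\]
Integrating against $d\omega(r)$ and adding $\omega(0+)\|f\|^2$ to both sides proves \eqref{EqOut}.
\end{proof}

\begin{lemma}\label{LemInter}
Let $h\in L^1(\R^N)$ be radial, and define $\TT_\ell$ by $h*(fY)=(\TT_\ell f)Y$ for $Y\in\Y_\ell$. Then $\TT_{\ell+2}\DD=\DD\TT_\ell$.
\end{lemma}

\begin{proof}
Each $\HH_\ell$ turns $\TT_\ell$ into multiplication by one and the same bounded function. It is therefore enough to prove $\HH_{\ell+2}\DD=-\HH_\ell$, and by density we may take $f\in\mathcal C_c^\infty(0,\infty)$. We have $n=2\nu+2$, together with the recurrences
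\[
J_\nu(x)+J_{\nu+2}(x)=\frac nxJ_{\nu+1}(x),\qquad \big(x^{-\nu-1}J_{\nu+1}(x)\big)'=-x^{-\nu-1}J_{\nu+2}(x).
\]
These give
\begin{align*}
\int_0^\infty f(r)\,(J_\nu+J_{\nu+2})(r\rho)\,r^{N/2}dr
&=\frac n\rho\int_0^\infty F'(r)\,r^{-\nu-1}J_{\nu+1}(r\rho)\,dr\\
&=n\int_0^\infty F(r)\,r^{-\nu-1}J_{\nu+2}(r\rho)\,dr .
\end{align*}
There are no boundary terms, because $F$ is bounded and vanishes near $0$. Since $r^{-\nu-1}=r^{-\ell-N}r^{N/2}$, rearranging gives $\HH_{\ell+2}\DD f=-\HH_\ell f$.
\end{proof}

\subsection{Comparison of energies}

The next proposition plays the role of the passage from the Laplacian to its derivative operator in \cite{NS}.

\begin{prop}\label{PropMain}
Let $f\in L^2(I,m)$, extended by zero, satisfy $F(1)=0$. Then $\DD f$ vanishes outside $I$, has the same norm as $f$, and satisfies $e_{\ell+2}(\DD f)\leq e_\ell(f)$.
\end{prop}

\begin{proof}
Since $F$ vanishes outside $I$, so does $\DD f$. Put $u=fY$ and $\tilde u=(\DD f)\tilde Y$, with $Y\in\Y_\ell$ and $\tilde Y\in\Y_{\ell+2}$.

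Let $k_M=\min(k,M)$, which is integrable, and let $\E^M$, $d_M$, $\kappa_M$ be the corresponding objects. By monotone convergence $\E^M\uparrow\E$ as $M\to\infty$. In the Neumann case this uses the fact that, for each $z\notin\overline\Omega$, we have $k_M(z-\cdot)=k(z-\cdot)$ on $\Omega$ once $M$ is large. So it suffices to prove that
\[
\Delta_M:=\E^M(u)-\E^M(\tilde u)\geq0 .
\]
Expanding the squares in the definitions, we find
\begin{align}
\E^M_\Dir(u)&=\|k_M\|_{L^1}\|u\|^2-\langle u,k_M*u\rangle,\label{EqDirM}\\
\E^M_\Reg(u)&=\E^M_\Dir(u)-\int\kappa_Mu^2,\notag\\
\E^M_\Neu(u)&=\E^M_\Dir(u)-\int_{\Omega^c}\frac{(k_M*u)^2}{d_M}.\notag
\end{align}
Write $k_M*u=h_MY$. By Lemma \ref{LemInter}, $k_M*\tilde u=(\DD h_M)\tilde Y$. As $\DD$ preserves inner products, $\E^M_\Dir(\tilde u)=\E^M_\Dir(u)$. This settles the Dirichlet case.

In the other two cases $\Omega=B$. The kernel $k_M$ is a positive mixture of indicators of centered balls, and the volume of the intersection of two balls does not increase as their centers separate. Hence $d_M$ is radially nonincreasing. It follows that the weights
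\[
\kappa_M=\|k_M\|_{L^1}-d_M,\qquad \omega_M=\mathbf 1_{(1,\infty)}/d_M
\]
are nonnegative and nondecreasing in $r$. By \eqref{EqOut},
\begin{equation}\label{EqDeficit}
\Delta_M=\int\Phi_f\,d\kappa_M\quad\text{(regional)},\qquad
\Delta_M=\int\Phi_{h_M}\,d\omega_M\quad\text{(Neumann)}.
\end{equation}
Both expressions are nonnegative.
\end{proof}

To identify the third eigenspace we need one strict inequality. In its proof we use that, on the ball, $\kappa$ is finite and $\kappa(r)\to\infty$ as $r\uparrow1$. The limit follows from Fatou's lemma, since $k$ has infinite integral over a half-space bounded by a plane through $0$.

\begin{lemma}\label{LemStrict}
Under Assumption \ref{A2}, $\lambda_{2,1}<\lambda_{0,2}$.
\end{lemma}

\begin{proof}
Take $\ell=0$. In the span of the first two eigenfunctions of $e_0$, choose $f$ of unit norm with $F(1)=0$. Proposition \ref{PropMain} gives
\[
\lambda_{2,1}\leq e_2(\DD f)\leq e_0(f)\leq\lambda_{0,2}.
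\]
Suppose that equality holds throughout. Then $\Delta_M\to0$. By Lemma \ref{LemPF}, $f$ is orthogonal to the first eigenfunction $\phi>0$ of $e_0$, and after a change of sign $\DD f>0$ almost everywhere on $I$. So $r^{-N}F$ is strictly increasing on $I$. On an annulus this contradicts $F(a)=F(1)=0$. On the ball it gives $F<0$ on $(0,1)$, and we consider three cases.

\begin{enumerate}
\item \textbf{Regional:} Choose $0<b<b'<1$ with $\kappa(b)<\kappa(b')$. By \eqref{EqDeficit},
\[
\liminf_{M\to\infty}\Delta_M\geq\big(\kappa(b')-\kappa(b)\big)\min_{[b,b']}\Phi_f>0,
\]
a contradiction.

\item \textbf{Neumann:} Since $u$ has integral zero, so does $k_M*u$. Thus $\int_0^rh_M\,dm=-\int_r^\infty h_M\,dm$. Once $M\geq K(1)$, the functions $h_M$, $\Phi_{h_M}$ and $\omega_M$ therefore do not depend on $M$ on $(2,\infty)$. On that interval $\omega_M=1/d$ is strictly increasing, and
\[
\DD h_M(r)=\int_0^1j_2(r,t)\,\DD f(t)\,dm(t)>0 .
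\]
By \eqref{EqD}, the continuous function $\Phi_{h_M}$ cannot vanish identically there. So \eqref{EqDeficit} bounds $\Delta_M$ below by a positive constant, a contradiction.

\item \textbf{Dirichlet:} By \eqref{EqDirM} and the Riesz rearrangement inequality, symmetric decreasing rearrangement does not increase $\E_\Dir$. Since $\lambda_{0,1}$ is simple, $\phi$ is nonincreasing. It is not constant, as the eigenvalue equation would then make $\kappa$ constant. Let $\rho(b)$ be the radius of the ball $\{\phi>b\}$. Then $0<\rho(b)<1$ for a set of $b$ of positive measure, so $\int f\phi\,dm=\int_0^\infty F(\rho(b))\,db<0$. This contradicts orthogonality.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSymmetry}]
The span of the first $i+1$ eigenfunctions of $e_\ell$ contains an $i$-dimensional subspace on which $F(1)=0$. By Proposition \ref{PropMain}, $\DD$ maps it onto an $i$-dimensional subspace of $L^2(I,m)$ on which $e_{\ell+2}(g)\leq\lambda_{\ell,i+1}\|g\|^2$. The min-max principle gives \eqref{IneqInterlace}.

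Lemma \ref{LemPF} with $\ell_0=0$ and $\ell_0=1$ gives $\lambda_{0,1}<\lambda_{1,1}<\lambda_{1,2}$, and $\lambda_{1,1}<\lambda_{\ell,1}$ for $\ell\geq2$. Combining this with \eqref{IneqInterlace},
\[
\lambda_{0,2}\geq\lambda_{2,1}>\lambda_{1,1}.
\]
So $\lambda_{0,1}<\lambda_{1,1}$ are smaller than all other $\lambda_{\ell,i}$. Their profiles are positive by Lemma \ref{LemPF}.

Under Assumption \ref{A2}, Lemma \ref{LemPF} also gives $\lambda_{2,1}<\lambda_{2,2}$, a positive profile, and $\lambda_{2,1}<\lambda_{\ell,1}$ for $\ell\geq3$. Finally, $\lambda_{1,2}\geq\lambda_{3,1}>\lambda_{2,1}$ by \eqref{IneqInterlace}, and $\lambda_{0,2}>\lambda_{2,1}$ by Lemma \ref{LemStrict}.
\end{proof}

\section{Location of the hot spots}\label{SecHot}

\subsection{The regional problem: proof of Theorem \ref{ThmHot}}

In this subsection $\Omega=B$, the energy is regional, and Assumption \ref{A3} holds. We rewrite \eqref{EqSector} as
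\begin{equation}\label{EqE1}
e_1(f)=\frac12\iint_{I^2}j_1(r,t)\,(f(r)-f(t))^2dm\,dm+\int_IVf^2dm,
\end{equation}
where $V(r)=\int_I(j_0-j_1)(r,t)\,dm(t)$.

\begin{lemma}\label{LemRobinson}
The kernel $j_1$ is Robinsonian. The potential $V$ is finite, positive and strictly decreasing on $(0,1)$.
\end{lemma}

\begin{proof}
Fix $t>0$ and $Y\in\Y_1$. The function $U(x)=\int_Sk(x-t\theta')Y(\theta')\,d\theta'=j_1(|x|,t)Y$ is smooth in $\{|x|<t\}$, and $\Delta U=j_1[\Delta k]\,Y$. In polar coordinates, Lemma \ref{LemMult} gives
\[
\partial_r\big(r^{N-1}\partial_rj_1\big)=r^{N-1}\Big(\frac{N-1}{r^2}j_1+j_1[\Delta k]\Big)>0\qquad(0<r<t).
\]
Since $r^{N-1}\partial_rj_1\to0$ as $r\to0$, we get $\partial_rj_1>0$ for $r<t$.

Next regard $k$ as a function of $\rho=|x|$. Then $(\rho k')'=\rho\Delta k-(N-2)k'\geq0$, so $-x\cdot\nabla k$ is radially nonincreasing. By Lemma \ref{LemMult},
\[
(r\partial_r+t\partial_t)j_1=j_1[x\cdot\nabla k]\leq0 .
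\]
Hence $\partial_tj_1<0$ for $r<t$. As $j_1$ is symmetric, it is Robinsonian.

For the potential, fix a unit vector $e$. The definition of $V$ and a rescaling give
\[
V(r)=\int_Bk(re-y)\Big(1-\frac{e\cdot y}{|y|}\Big)dy=\int_{|y|<1/r}r^Nk\big(r(e-y)\big)\Big(1-\frac{e\cdot y}{|y|}\Big)dy .
\]
The first integral is finite because $1-e\cdot y/|y|\leq2|re-y|^2/r^2$. In the second, the integrand is positive almost everywhere and nonincreasing in $r$, while the domain shrinks strictly as $r$ grows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHot}]
Let $\mathcal K$ be the cone of nonnegative nondecreasing functions in $L^2(I,m)$. It is the closed convex cone generated by the steps $\mathbf 1_{(b,1)}$ with $0\leq b<1$. Let $\mathbb A$ be the operator of $e_1$. Let $\mathbb A_M$ be the bounded operator obtained by replacing $j_1$ and $V$ in \eqref{EqE1} with $j^M=\min(j_1,M)$ and $V^M=\min(V,M)$. These truncations are still Robinsonian and nonincreasing, respectively. We have
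\[
\big((3M-\mathbb A_M)\mathbf 1_{(b,1)}\big)(r)=
\begin{cases}
\int_b^1j^M(r,t)\,dm(t),& r<b,\\[2pt]
3M-V^M(r)-\int_0^bj^M(r,t)\,dm(t),& r>b.
\end{cases}
\]
Both branches are nondecreasing in $r$. The first lies in $[0,M]$ and the second is at least $M$. So $3M-\mathbb A_M$ preserves $\mathcal K$; this is the integrated form of the cone property in \cite{NS}.

Summing the exponential series shows that $e^{-\tau\mathbb A_M}$ preserves $\mathcal K$ for $\tau>0$. By monotone convergence of forms, so does $e^{-\tau\mathbb A}$. Let $f>0$ be the normalized profile. As $\tau\to\infty$,
\[
e^{\tau\lambda_{1,1}}e^{-\tau\mathbb A}\mathbf 1\to\langle\mathbf 1,f\rangle f\quad\text{in }L^2(I,m),
\]
and therefore $f\in\mathcal K$.

Suppose that $f$ equals a constant $c>0$ on an interval $(b,b')$. Testing the eigenvalue equation against $\mathcal C_c^\infty(b,b')$ gives, for almost all $r\in(b,b')$,
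\[
\int_0^bj_1(r,t)(c-f(t))\,dm(t)-\int_{b'}^1j_1(r,t)(f(t)-c)\,dm(t)+cV(r)=\lambda_{1,1}c .
\]
By Lemma \ref{LemRobinson}, the first integral is nonincreasing in $r$, the second is nondecreasing, and $V$ is strictly decreasing. The left side is thus strictly decreasing, which is impossible.
\end{proof}

\subsection{The Neumann problem: proof of Theorem \ref{ThmCold}}

Now $k$ is the stable kernel, $\LL$ is the Neumann operator, and $\delta(x)=\mathrm{dist}(x,\partial\Omega)$. The mechanism is the failure of the Robinsonian property. A particle near the boundary leaves $\Omega$ so often that its rate of jumping to a fixed interior region is unbounded. Precisely, Lemma \ref{LemLog} shows that each nonzero $\chi\in\mathcal C_c^\infty(\Omega)$ with $\chi\geq0$ lies in the domain of $\LL$ and satisfies
\begin{equation}\label{IneqLog}
c\,|\log\delta|-C\leq-\LL\chi\leq C\,|\log\delta|+C,
\end{equation}
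with positive constants depending on $\chi$. Note that $\log\delta\in L^p(\Omega)$ for all $p<\infty$.

\begin{proof}[Proof of Theorem \ref{ThmCold}]
Let $u$ be a nonconstant eigenfunction. After a change of sign, suppose that it attains its maximum at $x_0\in\partial\Omega$. Fix a finite $p>\max(2,N/2s)$.

By \eqref{EqW}, $\E_\Neu$ is a Dirichlet form that vanishes on constants. So for $\alpha>0$ the operator $\alpha(\alpha+\LL)^{-1}$ preserves positivity, fixes constants, and contracts $L^p$. If $g\in L^p$, then $h=(\alpha+\LL)^{-1}g$ has $\LL h=g-\alpha h\in L^p$, so $h$ is continuous on $\overline\Omega$ by Section \ref{SecFacts}. The map $g\mapsto\alpha h(x_0)$ is a positive linear functional on $L^p$, and hence a bounded one. It is therefore given by a probability density $\pi_\alpha$ on $\Omega$. Taking $g=\alpha h+\LL h$, we obtain
\begin{equation}\label{EqResolvent}
\int_\Omega(\LL h)\,\pi_\alpha=\alpha\Big(h(x_0)-\int_\Omega h\,\pi_\alpha\Big)
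\end{equation}
for every $h$ in the domain of $\LL$ with $\LL h\in L^p$.

The continuous function $u(x_0)-u$ is nonnegative and not identically zero. Choose a nonzero $\chi\in\mathcal C_c^\infty(\Omega)$ with $0\leq\chi\leq u(x_0)-u$. Then $h=u(x_0)-u-\chi$ is nonnegative and vanishes at $x_0$, so \eqref{EqResolvent} gives
\[
\int_\Omega(-\LL\chi)\,\pi_\alpha\leq\int_\Omega(\LL u)\,\pi_\alpha\leq\lambda\|u\|_\infty .
\]
By the lower bound in \eqref{IneqLog},
\begin{equation}\label{IneqTight}
\sup_{\alpha>0}\int_\Omega|\log\delta|\,\pi_\alpha<\infty .
\end{equation}

Now let $0\leq\eta\in\mathcal C_c^\infty(\Omega)$ be arbitrary. By \eqref{EqResolvent}, $\alpha\int\eta\,\pi_\alpha=\int(-\LL\eta)\,\pi_\alpha$. This is bounded in $\alpha$, by \eqref{IneqTight} and the upper bound in \eqref{IneqLog}. So the mass that $\pi_\alpha$ gives to any compact subset of $\Omega$ tends to $0$ as $\alpha\to\infty$. Then $\int|\log\delta|\,\pi_\alpha\to\infty$, contradicting \eqref{IneqTight}.
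\end{proof}

\section{Application}\label{SecAppl}

To deduce Theorem \ref{ThmSimple} from Theorems \ref{ThmSymmetry}--\ref{ThmCold}, we verify the assumptions for the stable kernel. Scaling then gives balls and annuli of any size. The calculation is the same for the tempered kernels
\[
k(x)=c\,\rho^{-\gamma}e^{-b\rho},\qquad\rho=|x|,\quad\gamma=N+2s,\quad b\geq0,
\]
so we include them.

\textbf{Assumption \ref{A1}:} The kernel is smooth away from $0$, positive and strictly decreasing. The integrability condition holds because $0<s<1$, and the lower bound holds with $\sigma=2s$.

\textbf{Assumption \ref{A3}:} The function $\rho^Nk=c\rho^{-2s}e^{-b\rho}$ is decreasing, and
\[
\Delta k=\Big(b^2+\frac{b(2\gamma-N+1)}{\rho}+\frac{\gamma(2s+2)}{\rho^2}\Big)k
\]
is a product of positive decreasing functions.

\textbf{Assumption \ref{A2}:} We have $\Delta k=4\rho^2K''+2NK'$. Since $\Delta k>0$ and $K'<0$, it follows that $K''>0$.

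Finally, consider the last sentence of part 2. Off the hyperplane $\{e\cdot x=0\}$, the function $f(|x|)\,e\cdot x/|x|$ is strictly monotone along rays from the origin. Across that hyperplane it changes sign. So it has no interior local extremum.

\section{Discussion}\label{SecDisc}

We have identified the first three eigenspaces for a large family of nonlocal Laplacians. One may ask whether the list continues, and whether the geometric hypotheses are needed.

The list does not continue in general. For the classical Neumann problem on the disc, the square roots of the first eigenvalues are approximately $0$, $1.84$ (double), $3.05$ (double), $3.83$ (simple) and $4.20$ (double). By the convergence of eigenvalues proved in \cite{BP}, the fourth distinct eigenvalue of \eqref{EqNeumann} on the disc is simple when $s$ is near $1$. Its eigenspace is then radial, and so not of degree $3$.

Two questions about the geometry remain open:
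\begin{itemize}
\item We do not treat the Neumann and regional problems on annuli. Proposition \ref{PropMain} uses that $d_M$ is radially nonincreasing, and this can fail when there is a hole.
\item We do not know which other domains have the hot spots property for the regional problem. Our proof needs the reduction to one radial variable in order to find a Robinsonian kernel. By Theorem \ref{ThmCold}, the regional problem is the only one of the two insulated models for which such a conjecture can hold.
\end{itemize}

\appendix
\section{Appendix}

The following is a version of the logarithmic kernel estimates in \cite{Ab,AFR}. We include a proof of the form that we use.

\begin{lemma}\label{LemLog}
In the setting of Theorem \ref{ThmCold}, let $\chi\in\mathcal C_c^\infty(\Omega)$ be nonnegative and nonzero. Then $\chi$ is in the domain of $\LL$ and satisfies \eqref{IneqLog}.
\end{lemma}

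\begin{proof}
Recall that $\bar\chi=(k*\chi)/d$ outside $\overline\Omega$, and put
\[
G(x)=\int_{\Omega^c}k(x-z)\,\bar\chi(z)\,dz\qquad(x\in\Omega).
\]
We first bound $G$. Let $z\notin\overline\Omega$ with $\delta(z)\leq1$. Then $(k*\chi)(z)$ lies between two positive constants. Also $d(z)$ is comparable to $\delta(z)^{-2s}$. The upper bound on $d$ is immediate, and the lower bound holds because a Lipschitz domain fills a fixed proportion of the ball of radius $2\delta(z)$ about $z$. Since $\bar\chi\leq\max\chi$ everywhere, we conclude that
\[
\bar\chi\leq C\min(\delta^{2s},1),\qquad\text{and}\qquad\bar\chi\geq c\,\delta^{2s}\ \text{ where }\delta\leq1 .
\]
For $x\in\Omega$ and $z\in\Omega^c$, both $\delta(x)$ and $\delta(z)$ are at most $|x-z|$. Hence
\[
G(x)\leq C\int_{|y|\geq\delta(x)}\frac{\min(|y|^{2s},1)}{|y|^{N+2s}}\,dy\leq C\,|\log\delta(x)|+C .
\]
For the lower bound, let $x'\in\partial\Omega$ be nearest to $x$. By the uniform exterior cone property, there are $\theta,\rho_0\in(0,1)$, depending only on $\Omega$, such that
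\[
A_\rho=\{z\notin\overline\Omega:\ |z-x'|<\rho,\ \delta(z)>\theta\rho\}
\]
has measure at least $\theta\rho^N$ for $\rho\leq\rho_0$. If $\delta(x)\leq\rho\leq\rho_0$, then $|x-z|\leq2\rho$ on $A_\rho$, so $A_\rho$ contributes at least a fixed positive constant to $G(x)$. The sets $A_\rho$ with $\rho=\rho_0\theta^i$ are disjoint. Summing over $i$ gives $G\geq c\,|\log\delta|-C$.

It remains to identify $\LL\chi$. Let $v$ have finite energy. For each $z\notin\overline\Omega$ we have $\int_\Omega(\chi(y)-\bar\chi(z))k(z-y)\,dy=0$, so the bilinear form of $\E_\Neu$ satisfies
\[
\E_\Neu(\chi,v)=\E_\Reg(\chi,v)+\int_{\Omega^c}\int_\Omega(\chi(y)-\bar\chi(z))\,v(y)\,k(z-y)\,dy\,dz .
\]
Since $\kappa\chi$ is bounded and $G\in L^2(\Omega)$, Fubini's theorem shows that the last term equals $\int_\Omega(\kappa\chi-G)v$. Removing the region $|x-y|<\varepsilon$, symmetrizing, and letting $\varepsilon\to0$ gives $\E_\Reg(\chi,v)=\int_\Omega((-\Delta)^s\chi-\kappa\chi)v$. The limit is justified because the truncated singular integrals of $\chi$ are uniformly bounded. Therefore $\chi$ is in the domain of $\LL$ and
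\[
\LL\chi=(-\Delta)^s\chi-G .
\]
As $(-\Delta)^s\chi$ is bounded, \eqref{IneqLog} follows.
\end{proof}

\end{document}
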